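\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\up}{^{\mathrm{up}}}
\newcommand{\oo}{\overline}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sq}{Sq}

\title{On the Lusternik--Schnirelmann category of a boolean representable simplicial complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every connected boolean representable simplicial complex is shown to have Lusternik--Schnirelmann category at most 2 and trivial cup products. If simply connected, it is rationally a wedge of spheres. In dimension at most 13 it is a co-H-space. An example of dimension 14 and category 2 shows that both bounds are optimal. Conversely, every double suspension of a finite complex is homotopy equivalent to a boolean representable complex, and every finite co-H-complex is a homotopy retract of one.
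\end{abstract}

\section{Introduction}

Boolean representations of simplicial complexes go back to Izhakian and Rhodes \cite{IR}, and their theory is developed in the book of Rhodes and Silva \cite{RS}. A boolean representable simplicial complex (BRSC) arises from a closure operator on a finite set. Its faces are the sets that can be listed so that no element lies in the closure of its predecessors. Matroids are the basic example, and irredundant bases of permutation groups provide another \cite{MR}.

Matroid complexes are shellable, hence wedges of spheres up to homotopy \cite{Bjo}. Margolis, Rhodes and Silva \cite{MRS} proved that the fundamental group of any BRSC is free, computed its rank, and deduced that a BRSC of dimension 2 is homotopy equivalent to a wedge of circles and 2-spheres. They later extended their topological study to skeleta of BRSCs \cite[Section 8]{MRS2}. The homotopy type in dimension $\geq 3$ was left as an open problem in \cite{MRS}. We know of no earlier general restriction on it beyond the fundamental group.

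Suspensions have free fundamental groups, and so do their homotopy retracts, the co-H-spaces. These are the spaces of Lusternik--Schnirelmann category at most 1. One may therefore ask whether the theorem of \cite{MRS} reflects a stronger fact: is every connected BRSC a co-H-space?

We prove that the answer is yes in dimension at most 13 (Theorem \ref{main}) and no in dimension 14 (Theorem \ref{example}). In every dimension the category is at most 2 (Theorem \ref{cattwo}), all cup products of classes of positive degree vanish, and a simply connected BRSC is rationally a wedge of spheres (Theorem \ref{main}). Freeness of the fundamental group is recovered in all dimensions, although the rank formula is not.

These restrictions are close to being the only ones. A connected finite complex of dimension at most 13 is a homotopy retract of a BRSC if and only if it is a co-H-space, and every double suspension occurs exactly. In dimension 3, a BRSC is a wedge of spheres and Moore spaces, and arbitrary torsion appears.

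Several of our tools come from elsewhere. The up operator, which supplies all our examples, is taken from \cite{MRS3}. The obstruction we compute is a Hopf invariant in the sense of Berstein and Hilton \cite{BH}. Changing a degree by a combination of binomial coefficients, as in Lemma \ref{degree}, is a device from equivariant obstruction theory \cite{AK,BZ}. That subject also suggests the bundle used in Section 6.

Section 2 fixes notation. In Section 3 we study the faces that do not span and bound the category by 2. Section 4 identifies the obstruction to a co-H-structure and shows when it vanishes. Section 5 deals with realization, and Section 6 constructs the example of dimension 14.

\section{Preliminaries}

Simplicial complexes are finite. We use the same letter for a complex on $V$, its set of faces, and its realization in $\R^V$, and we identify a face with the closed simplex it spans. We write $\tau+x=\tau\cup\{x\}$ and $\tau-x=\tau\setminus\{x\}$. The closed star of $x$ is $\st(x)$, the $d$-skeleton of $H$ is $H^{(d)}$, and a \emph{ridge} of a simplex is a face of codimension one.

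A \emph{flat} of $H$ is a set $F\subseteq V$ such that $\sigma+x\in H$ whenever $\sigma\in H$, $\sigma\subseteq F$ and $x\notin F$. The smallest flat containing $X$ is denoted by $\oo X$. By \cite[Corollary 5.2.7]{RS}, $H$ is a BRSC if and only if every face has an enumeration $x_1,\dots,x_k$ with
\begin{equation}\label{chain}
\oo{\{x_1\}}\subsetneq\oo{\{x_1,x_2\}}\subsetneq\dots\subsetneq\oo{\{x_1,\dots,x_k\}}.
\end{equation}
A BRSC with at least one edge is connected, and none of its vertices has closure $V$; see \cite[Section 2 and Lemma 3.1]{MRS}.

If $K$ is a complex whose vertices belong to $V$, put
\[K\up=K\cup\{\sigma+x\mid\sigma\in K,\ x\in V\}.\]
Every face of $K$ is a flat of $K\up$, so $K\up$ is a BRSC on $V$ \cite[Section 3]{MRS3}.

For a map $v\colon W\to T$, we write $\cat v\leq n$ if $W$ is covered by $n+1$ open sets on each of which $v$ is null-homotopic. We put $\cat T=\cat \mathrm{id}_T$. We use the following standard facts about connected CW complexes \cite{CLOT}.
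\begin{itemize}
\item We have $\cat v\leq n$ if and only if $v$ lifts to the $(n+1)$-fold fibrewise join of the path fibration of $T$. For $n=1$ this fibration has fibre $\Omega T*\Omega T$, and its total space is homotopy equivalent to $\Sigma\Omega T$.
\item We have $\cat T\leq1$ if and only if $T$ is a co-H-space, and if and only if $T$ is a homotopy retract of a suspension. In this case the reduced diagonal $T\to T\wedge T$ is null-homotopic.
\item Category does not increase on passing to a homotopy retract, and the category of a wedge is the maximum of the categories of the summands.
\end{itemize}

Reduced stable homotopy is denoted by $\pi^s_*$. For $W$ connected and $k\geq2$, Freudenthal's theorem gives $\pi_{2k-1}(W*S^{k-1})=\pi^s_{k-1}(W)$. Hence the join of maps extends to a pairing
\begin{equation}\label{join}
\pi^s_{k-1}(W)\times\pi_{k-1}(W)\longrightarrow\pi_{2k-1}(W*W),\qquad(\beta,a)\mapsto\beta*a,
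\end{equation}
which is additive in $\beta$ and satisfies $\beta*(-a)=-\beta*a$.

\section{The nonspanning faces}

Throughout Sections 3 and 4, $H$ is a BRSC on $V$ of dimension at least 1. Let
\[K=\{\sigma\in H\mid\oo\sigma\neq V\},\qquad Y=H/K.\]
The subcomplex $K$ contains every vertex. Faces outside $K$ are called \emph{spanning}.

\begin{lemma}\label{null}
For every $x\in V$, the inclusion $K\cup\st(x)\to H$ is null-homotopic. In particular, $Y\simeq H\vee\Sigma K$, and the quotient map $H\to Y$ has a left homotopy inverse.
\end{lemma}

\begin{proof}
For $F\subseteq V$, let $K^F=\{\sigma\in H\mid\oo{\sigma\cup F}\neq V\}$. We prove by descending induction on $|F|$ that $K^F\cup\st(x)\to H$ is null-homotopic for all $x$.

If $\sigma\in K^F\setminus K^{F+x}$, then $x$ lies outside the flat $\oo{\sigma\cup F}$, so $\sigma+x\in H$. Thus
\begin{equation}\label{push}
K^F\cup\st(x)=K^{F+x}\cup\st(x).
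\end{equation}
If $\oo{F+x}=V$, this complex is $\st(x)$ and we are done. Otherwise $K^{F+x}\cap\st(x)$ is a cone with apex $x$, so the complex \eqref{push} deformation retracts onto $K^{F+x}$. Take $y\notin\oo{F+x}$. Applying \eqref{push} again gives $K^{F+x}\subseteq K^{F+x+y}\cup\st(y)$, and the induction hypothesis applies.
\end{proof}

A minimal spanning face will be called a \emph{frame}. Let $N$ be the subcomplex consisting of $K$ and the frames. For $\tau\in H$, put
\[R(\tau)=\{w\in V\mid\tau-w\in K\}.\]
Then $R$ reverses inclusions, and $R(\tau)=V$ for $\tau\in K$. If $\tau$ is spanning, then $R(\tau)$ is the intersection of the frames contained in $\tau$, so $R(\tau)\in N$. It is nonempty by \eqref{chain}.

An oriented frame $c$ of dimension $k$ has its boundary in $K$, so it defines a class $\iota_c\in\pi_k(Y)$. We call $c$ \emph{essential} if $\iota_c$ is nontrivial.

\begin{lemma}\label{exchange}
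Let $c$ be an essential frame and let $c\subsetneq\tau\in H$. Then:
\begin{itemize}
\item[(i)] $R(\tau)\subsetneq c$;
\item[(ii)] if $R(\tau)$ is a ridge $\rho$ of $c$, then $\rho+x$ is a frame for every $x\in\tau\setminus\rho$, and $\iota_{\rho+x}=\iota_c$ when both frames induce the same orientation on $\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x\in\tau\setminus c$. The ridges $c+x-w$ of $c+x$, for $w\in R(\tau)$, belong to $K$. If $c$ were the only spanning ridge of $c+x$, then $\iota_c$ would be trivial. This proves (i), and it shows in (ii) that $\rho+x$ is spanning. All ridges of $\rho+x$ lie in $K$, so it is a frame. The simplex $c+x$ provides a homotopy between the two classes.
\end{proof}

Let $\rho$ be a ridge of an essential frame $c$. The connected component $\omega$ of $c$ in the poset $\{\tau\in H\setminus K\mid\rho\subseteq R(\tau)\}$, together with $\rho$, is called a \emph{wall} of $c$. Applying Lemma \ref{exchange} along paths in this poset, we get
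\[\omega=\{\rho\cup\sigma\mid\emptyset\neq\sigma\in\Lambda_\omega\}\]
for a connected simplicial complex $\Lambda_\omega$. The vertices $x$ of $\Lambda_\omega$ give essential frames $\rho+x$, all with the same homotopy class. Every other $\tau\in\omega$ has $R(\tau)=\rho$.

Sharing a wall generates an equivalence relation on the essential frames. Its equivalence classes will be called simply \emph{classes}. The frames of a class have a common dimension.

\begin{lemma}\label{class}
For every class $C$, the inclusion $K\cup C\to H$ is null-homotopic.
\end{lemma}

\begin{proof}
List the frames of $C$ as $c_0,c_1,\dots$ so that each $c_i$ with $i>0$ is joined to an earlier $c_j$ by an edge of some $\Lambda_\omega$. The only spanning ridges of $\sigma_i=c_i\cup c_j$ are $c_i$ and $c_j$. Removing the pairs $(c_i,\sigma_i)$ in reverse order collapses $K\cup C\cup\{\sigma_1,\sigma_2,\dots\}$ onto $K\cup\{c_0\}$. This last complex lies in $K\cup\st(x)$ for $x\in c_0$, so Lemma \ref{null} applies.
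\end{proof}

We now replace $Y$ by its Mayer--Vietoris blow-up
\[\hY=\Big(\bigcup_{\tau\in H}R(\tau)\times\tau\Big)\Big/(\Delta^V\times K),\]
where $\Delta^V$ is the full simplex on $V$. Its cells are the base point $*$ and the products $\rho\times\tau$ with $\tau$ spanning and $\emptyset\neq\rho\subseteq R(\tau)$. Adjoining a face $\tau$ to $Y$ corresponds to attaching $R(\tau)\times\tau$ along $R(\tau)\times\partial\tau$. By the gluing lemma, the projection $p\colon\hY\to Y$, $(r,x)\mapsto x$, is a homotopy equivalence.

Put $U=\hY\setminus\{*\}$. For $(r,x)\in U$ we have $r\in N$ and $\supp r\subseteq\supp x$. Let $O\subseteq Y$ be the image of the complement in $H$ of the order complex of $H\setminus K$, viewed in the barycentric subdivision. This open set deformation retracts onto $*$. It contains all points of each frame $c$ except the barycentre $b_c$.

\begin{theorem}\label{cattwo}
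Every connected BRSC has category at most $2$.
\end{theorem}

\begin{proof}
The map $p$ is null-homotopic on $p^{-1}(O)$. On $U$, the linear homotopy from $x$ to $r$ shows that $p$ factors up to homotopy through $N/K$. This is a wedge of spheres, so it has category at most 1. Thus $\cat Y=\cat p\leq2$, and Lemma \ref{null} finishes the proof.
\end{proof}

\begin{lemma}\label{split}
We have $Y=Y_1\vee Y_2$, where $\cat Y_1\leq1$ and $Y_2$ is simply connected.
\end{lemma}

\begin{proof}
The space $Y$ is the wedge of the spaces $Y_A=(K\cup A)/K$, where $A$ ranges over the components of the poset $H\setminus K$.

Suppose that $A$ contains an essential frame of dimension 1, with class $C$. If $\tau\in A$ properly contains a frame $c\in C$, then $R(\tau)$ is a ridge of $c$ by Lemma \ref{exchange}(i). So $\tau$ and all its spanning subfaces lie in a wall of $c$. By connectedness, every $\tau\in A$ contains a frame of $C$, and hence $R(\tau)\in K\cup C$. In the proof of Theorem \ref{cattwo}, the restriction of $p$ to $U\cap p^{-1}(Y_A)$ now factors through $K\cup C$. It is null-homotopic by Lemma \ref{class}, so $\cat Y_A\leq1$.

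Let $Y_1$ be the wedge of these summands and $Y_2$ the wedge of the others. All 1-cells of $Y_2$ are null-homotopic in $Y$, hence in its retract $Y_2$.
\end{proof}

\section{The obstruction to a co-H-structure}

We first improve the linear homotopy used in Theorem \ref{cattwo}.

\begin{lemma}\label{degree}
There are integers $n_k$, with $n_5=0$, and a map $g\colon(N,K)\to(Y,*)$ such that:
\begin{itemize}
\item[(i)] the restriction of $g$ to each frame $c$ of dimension $k$ represents $n_k\iota_c$;
\item[(ii)] $p|_U$ is homotopic to $(r,x)\mapsto g(r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S_\rho\subseteq\R^\rho$ be the unit sphere of the $\ell^1$-norm, triangulated by its orthants. Put $(d_0,\dots,d_4)=(1,1,1,2,2)$ and $d_j=0$ for $j\geq5$. We construct a cellular map $f\colon N\to S_V$ with $f(\rho)\subseteq S_\rho$ for every $\rho\in N$.

Let $f$ fix the vertices. If $\rho\in K$ has $j\geq2$ elements, then $f|_{\partial\rho}$ extends to a map $\rho\to S_\rho\cong S^{j-1}$. Adding a multiple of the fundamental class, we arrange that the positive orthant has coefficient $d_j$ in the cellular chain $f_*(\rho)$. If $c$ is a frame, we extend $f|_{\partial c}$ into the disk obtained from $S_c$ by deleting the open negative orthant.

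Orient all simplices using one ordering of $V$. For $\epsilon\in\{+,-\}^\rho$, let $d(\rho,\epsilon)$ be the coefficient of the corresponding orthant in $f_*(\rho)$, and put $d(\emptyset)=1$. Since $f_*$ is an augmented chain map, summing $d(\rho,\epsilon)$ over the two values of $\epsilon_w$ gives $d(\rho-w,\epsilon|_{\rho-w})$. Inclusion--exclusion yields, for a frame $c$ of dimension $k$,
\[0=d(c,-\cdots-)=\sum_{j=0}^{k}(-1)^j\binom{k+1}{j}d_j+(-1)^{k+1}d(c,+\cdots+).\]
So $n_k=d(c,+\cdots+)$ depends only on $k$. Moreover $n_5=0$, because $1-6+15-40+30=0$.

For $(r,x)\in U$ and $0\leq t\leq1$, put $y=(1-t)x+tf(r)$. If $y=0$, then $\supp x\subseteq\supp r\subseteq R(\supp x)$. In that case $\supp x$ is a frame and $f(r)$ lies in its open negative orthant, which we have excluded. Hence $y\neq0$.

Send $(r,x,t)$ to the image of $y/\|y\|_1$ in $Y$ if $y\geq0$, and to $*$ otherwise. A coordinate $y_w$ can be negative only if $w\in\supp r$, and then $\supp x-w\in K$. The latter condition is closed. Therefore any nonnegative limit of such points $y$ is supported on a face of $K$, and the homotopy is continuous. At $t=0$ it equals $p$. At $t=1$ the same formula defines a map $g(r)$ on $N$, which satisfies (i).
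\end{proof}

Fix a simply connected space $T$ and a based map $u\colon Y\to T$. For an oriented frame $c$ of dimension $k\geq2$, let $a_c\in\pi_{k-1}(\Omega T)$ correspond to $u_*\iota_c$.

Let $C$ be a class of dimension $k\geq2$. Form a cell complex $X_C$ from the disjoint union of its frames by identifying ridges that define the same wall. The $k$-cells of $X_C$ are the frames and the $(k-1)$-cells are the walls. For an oriented wall $\omega$ of $c$, the element
\begin{equation}\label{wall}
a_\omega=[c:\omega]\,a_c
\end{equation}
does not depend on $c$, by Lemma \ref{exchange}. Here $[c:\omega]=\pm1$ is the incidence number. After stabilization, the cochain $c\mapsto a_c$ defines a cohomology class
\[o_C\in H^k\big(X_C;\pi^s_{k-1}(\Omega T)\big).\]

\begin{proposition}\label{obstruction}
Let $d\leq\infty$. Suppose that $n_ko_C=0$ for every class $C$ of dimension $k$ with $2\leq k\leq d/2$. Then $\cat(uv)\leq1$ for every map $v$ from a CW complex of dimension at most $d$ to $Y$.
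\end{proposition}

\begin{proof}
Let $E\to Y$ be the fibration whose fibre over $y$ consists of the Moore paths from $u(y)$ to the base point of $T$. Let $J=E*_YE$. Since $T$ is simply connected, the fibres of $J$ are simply connected and are canonically identified, up to homotopy, with $F=\Omega T*\Omega T$. By cellular approximation, it suffices to lift $p$ to $J$ over $\hY^{(d)}$.

\emph{Step 1: a partial lift.} If $c$ is essential, Lemma \ref{exchange}(i) shows that $c\times c$ is a maximal cell of $\hY$ and the only cell with first factor $c$. Let $\hY_0$ be obtained by removing these open cells for all essential $c$ of dimension at least 2. On every other frame, $ug$ is null-homotopic relative to the boundary. Following the homotopy of Lemma \ref{degree} by these null-homotopies gives a lift $s_1$ of $p$ to $E$ over $\hY_0\setminus\{*\}$. The contraction of $O$ gives a section $s_0$ of $E$ over $O$, whose value at $*$ is the constant path.

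Let $\omega$ be a wall whose ridge $\rho$ has $k\geq2$ elements. The union of the open cells $\rho\times\tau$, $\tau\in\omega$, is open in $\hY_0$, because any further cell having one of them as a face is one of the removed cells. Using join coordinates, this union is
\[\rho^\circ\times\rho^\circ\times(0,1)\times\Lambda_\omega\cong\R^{2k-1}\times\Lambda_\omega.\]
Choose a closed ball $B_\omega\subseteq\R^{2k-1}$. Choose a function $t\colon Y\to[0,1]$ which is 0 near $*$, and is 1 near $Y\setminus O$ and on all the compact sets $p(B_\omega\times\Lambda_\omega)$. In join coordinates, $s=(1-t)s_0+ts_1$ is a lift of $p$ to $J$ over $\hY_0$.

\emph{Step 2: the obstruction on $c\times c$.} Give $c\times c$ the product orientation, which is independent of the orientation of $c$. On this cell $p$ depends only on the second coordinate, so we may trivialize $E$ over the second factor. Then $s_0$ and $s_1$ become maps
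\[c\setminus\{b_c\}\to\Omega T,\qquad\partial c\times c^\circ\to\Omega T.\]
The first represents $\pm a_c$ on $\partial c$, since $s_0$ is the constant path there. The second represents $\pm n_ka_c$ on $\partial c\times\{b_c\}$. Indeed, the homotopy from $up$ to $ug$ is defined on all of $c\times\{b_c\}$, and after this homotopy the paths over $\partial c$ are constant.

Radial deformation in the second coordinate turns the restriction of $s$ to
\[\partial(c\times c)=(\partial c\times c)\cup(c\times\partial c)\]
into the join of these two maps. So the obstruction to extending $s$ over $c\times c$ is
\[\varepsilon_kn_k\,(a_c*a_c)\in\pi_{2k-1}(F),\]
where the sign $\varepsilon_k$ depends only on $k$.

\emph{Step 3: correction along the walls.} Over $B_\omega\times\Lambda_\omega$ we have $s=s_1$. Concatenation with $s_1$ gives a fibre homotopy trivialization of $J$ there, in which $s$ is constant. Given $\gamma_\omega\in\pi_{2k-1}(F)$, replace this constant by a representative $(B_\omega,\partial B_\omega)\to(F,*)$, independently of the coordinate in $\Lambda_\omega$. The result is again a lift over $\hY_0$.

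For each frame $c=\rho+x$ of $\omega$, the ball $B_\omega\times\{x\}$ lies in $\partial(c\times c)$. The orientation it inherits is the same for all $x$, since the bijection $\rho+x\to\rho+x'$ fixing $\rho$ preserves product orientations. With this orientation on $B_\omega$, the replacement adds $\gamma_\omega$ to the obstruction of every frame in $\omega$, and it affects no other obstruction.

For a class with $2k\leq d$, the hypothesis gives elements $\beta_\omega\in\pi^s_{k-1}(\Omega T)$ such that
\[\sum_\omega[c:\omega]\beta_\omega=-\varepsilon_kn_ka_c\qquad(c\in C).\]
Put $\gamma_\omega=\beta_\omega*a_\omega$. By \eqref{join} and \eqref{wall}, the sum of the $\gamma_\omega$ over the walls of $c$ is $-\varepsilon_kn_k(a_c*a_c)$. Hence the corrected lift extends over all the removed cells of dimension at most $d$.
\end{proof}

\begin{lemma}\label{vanish}
Let $C$ be a class of dimension $k\geq2$. Then $o_C=0$ in each of the following cases:
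\begin{itemize}
\item[(i)] $\Omega T$ is weakly equivalent to a product of Eilenberg--Mac Lane spaces;
\item[(ii)] $k\in\{2,3,4,6\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ be the $(k-1)$-skeleton of $X_C$, which is connected. The natural map $X_C\to H\to Y$ sends $Z$ to $*$, and it is null-homotopic by Lemma \ref{class}. A null-homotopy therefore yields a map $\psi\colon Z\to\Omega T$ with $\psi_*[\partial c]=a_c$ for all $c\in C$, after a choice of sign. Thus $o_C$ is the image of the class
\[o\in H^k(X_C;\pi^s_{k-1}(Z))\]
of the cochain $c\mapsto[\partial c]$.

The corresponding cochain with values in $H_{k-1}(Z)$ is a coboundary. Indeed, $H_{k-1}(Z)$ is the group of $(k-1)$-cycles, which is a direct summand of the chain group, and any retraction onto it is a cochain with the required coboundary.

In case (i), the Hurewicz map of $\Omega T$ has a left inverse. So $c\mapsto a_c$ is the image of this coboundary under a homomorphism of coefficients. For $k=2$ we have $\pi_1^s(Z)=H_1(Z)$, so $o=0$.

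For $k=3$, the Atiyah--Hirzebruch spectral sequence gives an exact sequence
\[H_1(Z;\Z/2)\xrightarrow{\ \eta\ }\pi_2^s(Z)\longrightarrow H_2(Z)\longrightarrow0.\]
The group $\pi_2^s(\R P^\infty)=\Z/2$ is generated by $\eta$ on the bottom cell. Hence maps $Z\to\R P^\infty$ representing a basis of $H^1(Z;\Z/2)$ induce a left inverse $\kappa$ of the first arrow. Since $\pi_2(\R P^\infty)=0$, every $[\partial c]$ belongs to $\ker\kappa$. The Hurewicz map identifies $\ker\kappa$ with $H_2(Z)$, so again $o=0$.

For $k=4$ or $6$, the number $\ell=k+1$ is prime. The first $\ell$-torsion in the stable stems occurs in degree $2\ell-3>k-2$. So $\pi^s_{k-1}(Z)\to H_{k-1}(Z)$ is an isomorphism after localization at $\ell$. Thus $o$, and with it $o_C$, is annihilated by an integer prime to $\ell$. On the other hand, \eqref{wall} shows that the coboundary of $\omega\mapsto a_\omega$ is $c\mapsto\ell a_c$. Therefore $\ell o_C=0$, and so $o_C=0$.
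\end{proof}

\begin{theorem}\label{main}
Let $H$ be a connected BRSC. Then:
\begin{itemize}
\item[(i)] the inclusion $H^{(13)}\to H$ has category at most $1$; in particular, $H$ is a co-H-space if $\dim H\leq13$;
\item[(ii)] with coefficients in any commutative ring, every cup product of classes of positive degree in $H$ vanishes;
\item[(iii)] if $H$ is simply connected, it has the rational homotopy type of a wedge of spheres.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $\dim H\geq1$. Write $Y=Y_1\vee Y_2$ as in Lemma \ref{split}.

(i) Let $u\colon Y\to Y_2$ be the retraction. For $2\leq k\leq6$ we have $n_ko_C=0$, by Lemma \ref{vanish}(ii) and because $n_5=0$. By Proposition \ref{obstruction}, the inclusion $Y_2^{(13)}\to Y_2$ factors up to homotopy through a suspension. The same holds for $Y_1$, hence for $Y$. Now apply Lemma \ref{null}.

(ii) It suffices to consider $Y_2$. Two classes on $Y_2$, of degrees $i,j\geq2$ and with coefficients in a ring $A$, define a map
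\[u\colon Y\to Y_2\to K(A,i)\times K(A,j).\]
Lemma \ref{vanish}(i) and Proposition \ref{obstruction}, with $d=\infty$, show that $u$ factors through a suspension. Hence the product of the two classes vanishes.

(iii) The loop space of the rationalization $H_\Q$ is a product of Eilenberg--Mac Lane spaces \cite[\S16]{FHT}. Applying the same two results to $Y\to H\to H_\Q$, we see that $H\to H_\Q$ factors through $\Sigma\Omega H_\Q$. This simply connected suspension is rationally a wedge of spheres \cite[\S24]{FHT}. So the reduced rational homology of $H$ is spanned by spherical classes, and a basis of such classes gives the required rational equivalence.
\end{proof}

By (i), the group $\pi_1(H)$ embeds in the fundamental group of a suspension. We thus recover its freeness in every dimension. The results also pass to the truncated complexes of \cite{MRS2}.

\begin{corollary}
Let $S=H^{(d)}$ be a connected skeleton of a BRSC. Then $\cat S\leq2$, all cup products of classes of positive degree in $S$ vanish, and $S$ is a co-H-space if $d\leq13$.
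\end{corollary}

\begin{proof}
We may assume that $d\geq2$. The map $\Omega S\to\Omega H$ is $(d-1)$-connected, so the induced map of $(n+1)$-fold joins is $d$-connected for $n\geq1$. A lift of $S\to H$ to the fibrewise join for $H$ therefore gives a section of the fibrewise join for $S$. Thus $\cat(S\to H)\leq n$ implies $\cat S\leq n$. Finally, cohomology classes of degree less than $d$ extend to $H$.
\end{proof}

\section{Realizing homotopy types}

\begin{proposition}\label{realize}
Let $X$ be a nonempty simplicial complex. Then:
\begin{itemize}
\item[(i)] $\Sigma^2X$ is homotopy equivalent to a BRSC;
\item[(ii)] $\Sigma X$ is, up to homotopy, a wedge summand of a connected BRSC of dimension $\dim X+1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $V$ be the vertex set of $X$, and let $v,w$ be new vertices.

(i) On $V+v+w$, we have
\[\big(\Delta^V\cup(v*X)\big)\up=\big(\Delta^{V+v}\cup\Delta^{V+w}\big)\cup\big(\Delta^{\{v,w\}}*X\big).\]
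The two complexes on the right are contractible and intersect in $\Sigma X$. So their union is homotopy equivalent to $\Sigma^2X$.

(ii) Form $X\up$ on $V$. The inclusion $X\to X\up$ is null-homotopic, since it lands in the star of any vertex. Applying the up operator on $V+v$ instead gives $X\up\cup(v*X)\simeq X\up\vee\Sigma X$.
\end{proof}

\begin{corollary}
\begin{itemize}
\item[(i)] Every connected finite co-H-complex is a homotopy retract of a connected BRSC. A connected finite complex of dimension at most $13$ is such a retract only if it is a co-H-space.
\item[(ii)] The rational homotopy types of simply connected BRSCs are exactly those of the finite wedges of spheres of dimensions at least $2$.
\item[(iii)] A BRSC of dimension $3$ is homotopy equivalent to a wedge of spheres of dimensions $1,2,3$ and Moore spaces $S^2\cup_me^3$. Every finite abelian group is a direct summand of $H_2$ of such a BRSC.
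\end{itemize}
\end{corollary}

\begin{proof}
(i) By compactness, a finite co-H-complex is a homotopy retract of the suspension of a finite complex, so Proposition \ref{realize}(ii) applies. The second assertion follows from Theorem \ref{main}(i) and cellular approximation.

(ii) Combine Theorem \ref{main}(iii) with Proposition \ref{realize}(i).

(iii) Iwase, Saito and Sumi \cite{ISS} proved that a finite co-H-complex of dimension at most 3 is homotopy equivalent to a wedge of circles and a simply connected complex. The latter has reduced homology only in degrees 2 and 3, with $H_3$ free, so it is a wedge of spheres and Moore spaces \cite[Section 4.C]{Hat}. For the last assertion, apply Proposition \ref{realize}(ii) to a 2-complex with the given first homology group.
\end{proof}

\section{A complex of category 2}

The obstruction of Section 4 can survive for frames of dimension 7. We glue six Thom spaces along the edges of the complete graph $K_4$, and find a generalized cohomology class with nonzero square. Locally, this class agrees with classes that vanish as absolute classes. That property allows us to extend it to a complex $K\up$. The notation of Sections 3 and 4 is no longer in force.

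\subsection{The topological model}

Let $G=(\Z/2)^3$. To a principal $G$-covering we associate the real vector bundle $\xi$ of rank 7 given by the reduced regular representation. Its disk bundle may be taken to be the bundle of 7-simplices spanned by the fibres of the covering.

\begin{lemma}\label{piece}
There is a finite connected complex $M=(Z\vee S\vee S')\cup e^7$, where $\dim Z\leq6$ and $S,S'$ are $5$-spheres, with a principal $G$-covering such that:
\begin{itemize}
\item[(i)] $w_1(\xi)=w_2(\xi)=0$;
\item[(ii)] the $7$-cell $\mu$ is a cycle modulo $4$, and the Euler class $e(\xi)$ is represented by a cochain with value $2m$ on $\mu$, where $m$ is odd;
\item[(iii)] the attaching map of $\mu$ projects to $\eta$ on both $S$ and $S'$, and
\[\langle\Sq^2a,\mu\rangle=\langle a,S\rangle+\langle a,S'\rangle\qquad\text{for all }a\in H^5(M;\Z/2).\]
\end{itemize}
\end{lemma}

\begin{proof}
Over $BG$ we have $w(\xi)=\prod_\ell(1+\ell)$, where $\ell$ runs through $H^1(BG;\Z/2)$. The polynomial $\prod_\ell(t+\ell)$ is additive in $t$. Hence $w(\xi)=1+w_4+w_6+w_7$, and $w_7=\prod_{\ell\neq0}\ell\neq0$.

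Give $BG$ a CW structure with finite skeleta, and let $Z$ be its 6-skeleton. Choose an integral cellular 7-chain $z$ which is a cycle modulo 2 and on which $w_7$ is nonzero. Represent $z$ by an element $\varphi\in\pi_7(BG^{(7)},Z)$. Attach $\mu$ by $2\partial\varphi+\eta_S+\eta_{S'}$. Map $M$ to $BG$ by the inclusion on $Z$, trivially on the spheres, and by $2\varphi$ on $\mu$.

Then $\mu$ maps to $2z$. This gives (i) and (ii), since $e(\xi)$ reduces to $w_7$. Both sides of the formula in (iii) vanish on classes pulled back from $BG$. For the classes dual to $S$ and $S'$, the formula follows by projecting onto $S^5\cup_\eta e^7$. Together these classes span $H^5(M;\Z/2)$.
\end{proof}

Using simplicial mapping cylinders, replace $M$ by a homotopy equivalent polyhedron in which $S$ and $S'$ are disjoint subpolyhedra. Take 5-spheres $S_1,\dots,S_4$. For each edge $ij$ of $K_4$, take a copy $M_{ij}$ of $M$ and identify its two spheres with $S_i$ and $S_j$. Call the resulting polyhedron $X$. Up to homotopy, $X$ consists of the four spheres, six copies of $Z$, twelve arcs and six 7-cells $\mu_{ij}$. Let $q_{ij}\colon X\to S^7$ be the collapse onto $\mu_{ij}$. Choose disjoint regular neighbourhoods $N_i$ of the spheres $S_i$ in $X$.

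For each $i$ take nine \emph{colours}: six \emph{common} colours and three \emph{special} ones, the latter indexed by the edges $ij$. Let $\Delta^8$ be the simplex on these colours. Let $\Theta\subseteq\Delta^8$ consist of the faces that miss a common colour or contain at most one special colour. The faces outside $\Theta$ are $\Delta^8$ and the three ridges omitting a special colour.

The covering of $M_{ij}$ is trivial over $N_i\cap M_{ij}$. Identify its sheets there with the eight colours other than the special colour $ij$. Let $(\DD_{ij},\EE_{ij})$ be the associated bundle of simplices over $M_{ij}$, with its boundary. Using these identifications, form
\[\DD=\bigcup_{ij}\DD_{ij}\cup\bigcup_i(N_i\times\Delta^8),\qquad\EE=\bigcup_{ij}\EE_{ij}\cup\bigcup_i(N_i\times\Theta).\]
The projection $\pi\colon\DD\to X$ is a homotopy equivalence. Up to homotopy, $\DD/\EE$ is obtained from the wedge of the six Thom spaces by attaching the cells of $S_i\times\Delta^8$ lying over the interior of $\Delta^8$. These have dimensions 8 and 13. So there is an exact sequence
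\[0\to H^7(\DD,\EE;\Z)\to\Z^6\to\Z^4,\]
where $\Z^6$ is generated by the Thom classes $U_{ij}$.

Interchanging two colours in one of the identifications changes the corresponding sign in the last map. We may thus assume that this map is the incidence matrix of an orientation of $K_4$. Each integral cycle $\lambda$ of $K_4$ then gives a unique class $U_\lambda\in H^7(\DD,\EE;\Z)$ restricting to $\lambda_{ij}U_{ij}$ for all $ij$. Restriction to the Thom spaces is injective on $H^9(\DD,\EE;\Z/2)$, so $w_2(\xi)=0$ implies $\Sq^2U_\lambda=0$.

\subsection{A generalized cohomology class}

In this subsection maps are stable. Let
\[A=(S^6\vee S^7)\cup_{(\eta,-2)}e^8,\]
with inclusions $y\colon S^6\to A$ and $\iota\colon S^7\to A$. Then $2\iota=y\eta$. Let $P$ and $P_0$ be the Postnikov sections of $A$ and $S^7$ that retain the homotopy groups in degrees at most 8. We also write $\iota$ for the induced map $P_0\to P$.

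Let $\nu\colon\Z/2\to\Z/4$ be the inclusion, and let $L$ be the fibre of
\[\nu\Sq^2\colon\Sigma^{13}H\Z/2\to\Sigma^{15}H\Z/4.\]
Then $\pi_{13}L=\Z/2$ and $\pi_{14}L=\Z/4$, and composition with $\eta$ is $\nu$. For every pointed complex $W$ there is an exact sequence
\begin{equation}\label{exact}
H^{12}(W;\Z/2)\xrightarrow{\ \nu\Sq^2\ }H^{14}(W;\Z/4)\longrightarrow[W,L].
\end{equation}

\begin{lemma}\label{pairing}
There is a map $\chi\colon P\wedge P\to L$ such that $\chi(\iota\wedge\iota)$ generates $\pi_{14}L$.
\end{lemma}

\begin{proof}
Let $x_6,x_7,x_8$ be the generators of $H^*(A;\Z/2)$. Then $\Sq^1x_6=0$ and $\Sq^2x_6=\Sq^1x_7=x_8$. Hence
\[\Sq^2(x_6\otimes x_7+x_7\otimes x_6)=\Sq^1(x_7\otimes x_7).\]
Since $\nu\Sq^1=0$, the class $x_6\otimes x_7+x_7\otimes x_6$ lifts to a map $\chi\colon A\wedge A\to L$. The element $\chi(y\wedge\iota)$ generates $\pi_{13}L$, so
\[2\chi(\iota\wedge\iota)=\chi(y\wedge\iota)\eta\neq0.\]
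Finally, $P\wedge P$ is obtained from $A\wedge A$ by attaching cells of dimension at least 16, so $\chi$ extends.
\end{proof}

For $u\in[W,P]$, define $u^2\in[W,L]$ as the composite of the reduced diagonal with $\chi(u\wedge u)$. This square is natural in $W$, and it vanishes when $W$ is a co-H-space.

The $k$-invariant of $P_0$ is $\Sq^2$, so each $U_\lambda$ lifts to a map $\widetilde U_\lambda\colon\DD/\EE\to P_0$. Put $u_\lambda=\iota\widetilde U_\lambda$. The spectrum $P_0\wedge P_0$ is 13-connected. By Lemma \ref{pairing}, it follows that
\begin{equation}\label{square}
u_\lambda^2\ \text{ is the image of }\pm U_\lambda^2\in H^{14}(\DD,\EE;\Z/4)\text{ under \eqref{exact}}.
\end{equation}

\begin{lemma}\label{four}
If $\lambda$ is zero or an oriented $4$-cycle, then the composite $\DD\to\DD/\EE\xrightarrow{u_\lambda}P$ is null.
\end{lemma}

\begin{proof}
The space $\DD\simeq X$ has the homotopy type of a 7-complex. Hence
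\[[\DD,P_0]=H^7(X;\Z)=\bigoplus_{ij}H^7(M_{ij};\Z).\]
The image of $\widetilde U_\lambda$ in this group has components $\lambda_{ij}e(\xi)$. By Lemma \ref{piece}(ii), the composite in question is therefore
\[\sum_{ij}2m\lambda_{ij}\,\iota q_{ij}=\sum_{ij}\lambda_{ij}\,y\eta q_{ij}.\]
For each $i$, the space $X$ collapses onto $S_i$ with three 7-cells attached by $\eta$. The Puppe sequence of this mapping cone gives $\sum_j\eta q_{ij}=0$. Modulo 2, a 4-cycle of $K_4$ is the sum of the edges at one of its vertices and the edges at the opposite vertex. The lemma follows.
\end{proof}

From now on, $\lambda$ is the oriented triangle $1\to2\to3\to1$. For each vertex $i$ there is a cycle $\lambda^i$, either zero or an oriented 4-cycle, which agrees with $\lambda$ on the three edges at $i$. For $i=4$ take zero. For $i\leq3$, replace the side of the triangle opposite to $i$ by the path through 4.

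\subsection{The simplicial complex}

Embed $X$ as a polyhedron in a Euclidean space, and let $\varrho$ be a retraction of a neighbourhood onto $X$. Cover $X$ by the interiors of finitely many contractible subpolyhedra, called \emph{charts}. We require each chart $W$ to lie in some $N_i$ or in some $M_{ij}\setminus(S_i\cup S_j)$. Accordingly, we associate to $W$ the trivial bundle of simplices $\DD_W=W\times\Delta^8$ or $\DD_W=\DD_{ij}|_W$.

Choose $\varepsilon>0$ so that $\varrho$ maps every closed $\varepsilon$-ball centred in $X$ into a chart. Triangulate $X$ with mesh at most $\varepsilon/2$, so that the $S_i$ and $M_{ij}$ are subcomplexes. Let $V\subseteq\DD$ be the set of points of the six coverings that lie over vertices of $X$. Define the following complexes.
\begin{itemize}
\item $Q_{ij}$ consists of the subsets of $V\cap\DD_{ij}$ lying over a simplex of $M_{ij}$. Its subcomplex $K_{ij}$ consists of those that miss one of the eight sheets over that simplex.
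\item $Q_i$ consists of the subsets of $V$ lying over a simplex of $S_i$. Its subcomplex $K_i$ consists of those whose set of colours is a face of $\Theta$.
\end{itemize}
Let $K$ be the union of all the $K_{ij}$ and $K_i$, and let $H=K\up$ on $V$. Call a subset of $V$ \emph{small} if its projection to $X$ has diameter at most $\varepsilon$. The small faces of $H$ form a subcomplex $B$ containing $K$. We claim that
\begin{equation}\label{skeleta}
Q_{ij}^{(14)}\subseteq B,\qquad Q_i^{(13)}\subseteq B.
\end{equation}
Indeed, a set of at most 15 points on eight sheets meets some sheet at most once. A set of at most 14 points over $S_i$ either uses some common colour at most once, or has at most two points of special colour. In each case, deleting at most one point leaves a face of $K$.

Define $\Phi\colon(B,K)\to(\DD,\EE)$ as follows. Given a point $\sum t_av_a$ of a small face, put $b=\varrho(\sum t_a\pi(v_a))$. Transport each $v_a$ to the fibre over $b$, along the image under $\varrho$ of the segment from $\pi(v_a)$ to $\sum t_a\pi(v_a)$. Then take the convex combination of the transported points with weights $t_a$. All of this takes place in one bundle $\DD_W$ and does not depend on the chart, so $\Phi$ is continuous.

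The same formula defines maps
\[(Q_{ij},K_{ij})\to(\DD_{ij},\EE_{ij}),\qquad(Q_i,K_i)\to S_i\times(\Delta^8,\Theta).\]
Over each simplex of $X$ these are homotopy equivalences of pairs, because the simplicial projection that records the sheet or colour has simplices as fibres. By Mayer--Vietoris, they induce homology isomorphisms. The same holds on the intersections $Q_i\cap Q_{ij}$.

Put $u=\Phi^*u_\lambda\in[B/K,P]$.

\begin{lemma}\label{nonzero}
We have $u^2\neq0$.
\end{lemma}

\begin{proof}
Under the Thom isomorphism, $\mu_{ij}$ corresponds to a class in $H_{14}(Q_{ij},K_{ij};\Z/4)$. By \eqref{skeleta}, a simplicial cycle representing this class lies in $B$. Let $\zeta\in H_{14}(B,K;\Z/4)$ be the sum of these six cycles. Since $U_{ij}^2=e(\xi)U_{ij}$, we have
\[\langle\Phi^*U_\lambda^2,\zeta\rangle=\sum_{ij}2m\lambda_{ij}^2=6m\equiv2\pmod4.\]
By \eqref{exact} and \eqref{square}, it now suffices to show that $\langle\nu\Sq^2a,\zeta\rangle=0$ for every $a\in H^{12}(B,K;\Z/2)$.

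By \eqref{skeleta}, $a$ determines a class on $(Q_{ij},K_{ij})$. Write it as $a_{ij}U_{ij}$, with $a_{ij}\in H^5(M_{ij};\Z/2)$. Since $\Sq^1U_{ij}=\Sq^2U_{ij}=0$, Lemma \ref{piece}(iii) gives
\[\langle\Sq^2a,\zeta\rangle=\sum_{ij}\langle\Sq^2a_{ij},\mu_{ij}\rangle=\sum_i\sum_{j\neq i}\langle a_{ij},S_i\rangle\qquad\text{in }\Z/2.\]
For fixed $i$, the inner sum is the value of $a$ on the product of $[S_i]$ with the sum of the three ridges of $\Delta^8$ outside $\Theta$. This 12-dimensional class is zero in $S_i\times(\Delta^8,\Theta)$, hence in $(Q_i,K_i)$. As $B$ contains $Q_i^{(13)}$, it is zero in $(B,K)$. So every inner sum vanishes.
\end{proof}

\begin{lemma}\label{extend}
The class $u$ extends to $H/K$.
\end{lemma}

\begin{proof}
For $x\in V$, let $H_x=\{\tau\mid\tau-x\in K\}$. These subcomplexes cover $H$. We first show that the absolute class determined by $u$ vanishes on $B\cap H_x$.

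Every face of $B\cap H_x$ outside $K$ is small and contains $x$. Hence $\Phi(B\cap H_x)\subseteq\EE\cup\DD_W$ for some chart $W$. Choose $i$ so that $W$ lies in $N_i$ or in some $M_{ij}$. The quotient $(\EE\cup\DD_W)/\EE$ is homotopy equivalent to $S^7$ or $S^7\vee S^7$, and $U_\lambda$ and $U_{\lambda^i}$ agree on it. Maps from a wedge of 7-spheres to $P_0$ are determined by $H^7$, so $u_\lambda$ and $u_{\lambda^i}$ also agree on it. The required vanishing now follows from Lemma \ref{four}.

Let $B'=B\cup H^{(1)}$. Since $P$ has no homotopy below degree 6, adding edges changes none of the groups in question. Thus $u$ extends to $B'/K$, and its absolute class vanishes on each $B'\cap H_x$.

Suppose that $\tau\in H_x\cap H_{x'}$, where $x\neq x'$ and $\tau\notin K$. Then $x,x'\in\tau$. If $\tau$ has a third vertex, the projection of that vertex is within $\varepsilon/2$ of the projections of all the others, so $\tau$ is small. In either case $\tau\in B'$. Therefore
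\[H/B'=\bigvee_{x\in V}H_x/(B'\cap H_x).\]
The obstruction to extending $u$ is its coboundary in $[H/B',\Sigma P]$. On the summand indexed by $x$, this is the coboundary of the absolute class on $B'\cap H_x$, which is zero.
\end{proof}

\begin{theorem}\label{example}
There is a connected BRSC of dimension $14$ and category $2$. In particular, the bounds $2$ in Theorem \ref{cattwo} and $13$ in Theorem \ref{main}(i) are optimal.
\end{theorem}

\begin{proof}
Add a new vertex $v$. The up operator applied to $K$ on $V+v$ gives
\[H'=H\cup(v*K)\simeq H/K.\]
By Lemmas \ref{nonzero} and \ref{extend}, there is a class in $[H',P]$ whose square in $[H',L]$ is nonzero. Since $L$ has no homotopy above degree 14, this square remains nonzero on the 14-skeleton of $H'$. So that skeleton is not a co-H-space.

The skeleton equals $(K^{(13)})\up$ on $V+v$, and is therefore a connected BRSC. Its category is 2 by Theorem \ref{cattwo}, and its dimension is exactly 14 by Theorem \ref{main}(i).
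\end{proof}

\section{Open problems}

Our classification in dimension at most 13 is up to homotopy retracts, and it does not give an exact list of homotopy types. For example, we do not know which Moore spaces $S^2\cup_me^3$ are themselves homotopy equivalent to a BRSC. It also remains to characterize the homotopy retracts of BRSCs in dimension 14 and above. The questions of \cite{MRS} on shellability in higher dimensions are not addressed here.

\begin{thebibliography}{99}
\bibitem{AK} S.~Avvakumov and S.~Kudrya, Vanishing of all equivariant obstructions and the mapping degree, arXiv:1910.12628, 2019.
\bibitem{BH} I.~Berstein and P.~J.~Hilton, Category and generalized Hopf invariants, \emph{Illinois J. Math.} 4 (1960), 437--451.
\bibitem{Bjo} A.~Bj\"orner, The homology and shellability of matroids and geometric lattices, in \emph{Matroid Applications}, Cambridge University Press, 1992, 226--283.
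\bibitem{BZ} P.~V.~M.~Blagojevi\'c and G.~M.~Ziegler, Convex equipartitions via equivariant obstruction theory, arXiv:1202.5504, 2012.
\bibitem{CLOT} O.~Cornea, G.~Lupton, J.~Oprea and D.~Tanr\'e, \emph{Lusternik--Schnirelmann Category}, American Mathematical Society, 2003.
\bibitem{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational Homotopy Theory}, Springer, 2001.
\bibitem{Hat} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.
\bibitem{ISS} N.~Iwase, S.~Saito and T.~Sumi, Homology of the universal covering of a co-H-space, \emph{Trans. Amer. Math. Soc.} 351 (1999), 4837--4846.
\bibitem{IR} Z.~Izhakian and J.~Rhodes, New representations of matroids and generalizations, arXiv:1103.0503, 2011.
\bibitem{MR} S.~Margolis and J.~Rhodes, Bases of permutation groups and boolean representable simplicial complexes, arXiv:2602.12912, 2026.
\bibitem{MRS} S.~Margolis, J.~Rhodes and P.~V.~Silva, On the topology of a boolean representable simplicial complex, arXiv:1510.05113, 2015.
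\bibitem{MRS2} S.~Margolis, J.~Rhodes and P.~V.~Silva, Truncated boolean representable simplicial complexes, arXiv:1904.03843, 2019.
\bibitem{MRS3} S.~Margolis, J.~Rhodes and P.~V.~Silva, Topics in boolean representable simplicial complexes, arXiv:2309.07676, 2023.
\bibitem{RS} J.~Rhodes and P.~V.~Silva, \emph{Boolean Representations of Simplicial Complexes and Matroids}, Springer, 2015.
\end{thebibliography}

\end{document}
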